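\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\TBR}{{\rm TBR}}
\newcommand{\B}{\mathcal B}
\newtheorem{observation}{Observation}

\title{The Tree Bisection and Reconnection (TBR) distance is fixed-parameter tractable when labels may repeat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that computes the Tree Bisection and Reconnection (TBR) distance $k$ between two binary multi-labelled trees with $n$ leaves in time $k^{O(k^3)}n^{O(1)}$. A label may occur any number of times, so the result covers gene trees with duplications and unlabelled tree shapes. It also holds for the rooted Subtree Prune and Regraft distance. Earlier fixed-parameter algorithms for these distances need every label to be unique. We use three new reduction rules, which locate the pieces of a maximum agreement forest from the largest to the smallest. The analysis rests on a cancellation lemma: an optimal forest gains nothing by passing leaves through a region that occurs in both trees. The fixed-parameter tractability of Minimum Common String Partition is a special case of our theorem.
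\end{abstract}

\section{Introduction}

A phylogenetic tree records the history of a set of species or genes, which appear as the labels of its leaves. Different genes and different inference methods often give different trees, and distances between trees are used to measure the disagreement. The Tree Bisection and Reconnection (TBR) distance counts how often we must cut an edge and rejoin the two pieces to turn one unrooted binary tree into another. It is one less than the number of blocks in a maximum agreement forest, and it is NP-hard to compute \cite{AS,Hein}. Its rooted counterpart is the rooted Subtree Prune and Regraft (rSPR) distance \cite{BS}.

In 2001 Allen and Steel \cite{AS} proved that the TBR distance $k$ is fixed-parameter tractable, by showing that two reduction rules leave at most $28k$ leaves. Kelk and Linz lowered this bound to $15k-9$ and then to $11k-9$ \cite{KL1,KL2}, and Kelk, Linz and Meuwese reached $9k-8$ \cite{KLM}. There are also kernels for rSPR \cite{BS,KLMr} and for several trees \cite{KMI}, and fast branching algorithms \cite{Mestel,WBZ}.

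All of this work assumes that each label occurs once in each tree. The assumption fails for gene families with duplications, for polyploid species, for area cladograms, and whenever only the shapes of two trees are compared. Huber et al.\ \cite{Huber} extended tree metrics to such \emph{multi-labelled} trees by minimizing over all correspondences between equally labelled leaves. Lafond et al.\ \cite{Lafond} studied the complexity of these extensions. They obtained a fixed-parameter algorithm for the Robinson--Foulds distance, and set the rearrangement distances aside because these are NP-hard already for distinct labels. For TBR and rSPR we know of no earlier bound better than the obvious $n^{O(k)}$.

Does tractability depend on the labels being distinct? The known reduction rules do not settle this, because they need to know which leaf corresponds to which. Moreover, with repeated labels the problem contains Minimum Common String Partition (MCSP). The parameterized complexity of MCSP remained open for several years, until Bulteau and Komusiewicz \cite{BK} gave a $k^{21k^2}n^{O(1)}$ algorithm. We show that distinct labels are not needed: both distances are fixed-parameter tractable in $k$ alone. This is a common generalization of the tractability theorems of \cite{AS}, \cite{BS} and \cite{BK}.

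We treat the kernel of the unknown optimal correspondence as a \emph{pattern}. The two trees arise from the pattern by substituting subtrees for some leaves and long chains for some short ones. We guess the pattern and search for the substitution. The outline of the search comes from Bulteau and Komusiewicz, who build on Damaschke \cite{Dam}. As they do, we find large pieces first, guess the scale of the next piece, and postpone the alignment of periodic pieces.

Trees bring additional difficulties. A chain can continue in many directions, a single subtree hanging from it can be larger than the rest, and an agreement forest can remove a subtree from a chain without breaking the chain. To deal with these we prove a cancellation lemma for agreement forests. It implies that a suitably chosen optimal solution is rigid, in the sense that its pieces cannot slide along the trees. Their sizes can then be recovered approximately from an acyclic system of linear equations.

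\section{Preliminaries}

\subsection{Notation and terminology}

\noindent{\bf Trees.} A \emph{tree} is an unrooted binary tree with labelled leaves. Labels may repeat, and isomorphisms preserve labels. We write $L(F)$ for the leaf set of a tree or forest $F$. For leaves $Y$ in one tree of $F$, the \emph{embedding} of $Y$ is the minimal subtree connecting $Y$. Suppressing its degree-2 vertices gives the \emph{restriction} $F|Y$. A partition of $L(F)$ is \emph{convex} if each class lies in one tree and the embeddings of the classes are vertex-disjoint.

\medskip\noindent{\bf Agreement forests.} An \emph{agreement forest} for forests $F,F'$ consists of a label-preserving bijection $\varphi:L(F)\to L(F')$ and a partition $\B$ of $L(F)$ into \emph{blocks}. We require that $\B$ and $\varphi\B$ are convex, and that $\varphi$ extends to an isomorphism $F|B\to F'|\varphi B$ for each block $B$.

For trees $T,T'$ with the same multiset of labels, $d_\TBR(T,T')$ is the least number of TBR operations that turn $T$ into a tree isomorphic to $T'$. Applying \cite[Theorem 2.13]{AS} to each bijection gives the following.

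\begin{theorem}
The least number of blocks in an agreement forest for $T$ and $T'$ is $d_\TBR(T,T')+1$.
\end{theorem}

\noindent{\bf Words.} A \emph{letter} is a rooted binary tree, up to isomorphism. A directed edge of a tree cuts off the rooted tree \emph{beyond} it. A path with edges $e_0,\dots,e_r$ \emph{spells} the word $W=a_1\cdots a_r$, where $a_i$ is the rooted tree hanging at the common vertex of $e_{i-1}$ and $e_i$. The \emph{weight} $|W|$ is the total number of leaves in the letters. Distances along a path are measured by weight. A \emph{factor} is a word formed by consecutive letters.

If $A$ is the rooted tree beyond $e_r$, we write $W\cdot A$ for the rooted tree beyond $e_0$. We call $W$ a \emph{prefix} of this rooted tree, with \emph{remainder} $A$. An integer $p$ with $1\le p\le r$ is a \emph{period} of $W$ if $a_i=a_{i+p}$ whenever both are defined. The weight of the period is the weight of any $p$ consecutive letters.

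\begin{observation}\label{o:words}
\begin{enumerate}
\item[(a)] If $W\cdot A\cong W\cdot A'$, then $A\cong A'$.
\item[(b)] The common prefixes of two non-isomorphic rooted trees are all prefixes of a longest one.
\item[(c)] If the least period of $W$ has weight at most $\gamma$, then every factor of weight at least $2\gamma$ has the same least period. Hence two such words that overlap in weight at least $2\gamma$ have the same least period, and it is a period of their union.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows by induction on the number of letters. For (b), two different common first letters would be the two child subtrees of both roots, making the trees isomorphic. So the first letter is unique, and we continue with the remainders. For (c), let $p$ and $q\le p$ be the least periods of $W$ and the factor. The factor has at least $2p$ letters, so it has period $\gcd(p,q)$ by the theorem of Fine and Wilf \cite{FW}. Thus $q$ divides $p$. Then $q$ is a period of $W$, and $q=p$. \qed
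\end{proof}

\subsection{Tilings and patterns}

Fix an agreement forest for $T$ and $T'$. A \emph{common subtree} is a rooted tree cut off by an edge in each tree, with $\varphi$ mapping one copy isomorphically to the other. A \emph{common word} is spelled by a path in each tree, with $\varphi$ mapping letter to letter in the same way. The next lemma is the familiar reason why the subtree and chain reductions work.

\begin{lemma}\label{l:replace}
Suppose that a block $B$ contains a common subtree, or a common word with at least three letters. In the second case, each other leaf of $B$ lies beyond the same end of the word in both trees. If we replace the subtree by any rooted tree, or the word by any non-empty word, in both trees, then putting the new leaves in $B$ gives an agreement forest for the new trees.
\end{lemma}
\begin{proof}
Choose a leaf in each of three letters. For any leaf of $B$ outside the word, the restriction to these four leaves shows beyond which end it lies, and this restriction is the same in both trees. So the rest of $B$ is attached to the word in the same way in both trees. This is immediate for a subtree. No other block uses a vertex that is being replaced. \qed
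\end{proof}

A \emph{tiling} is an agreement forest together with a partition of the leaves into \emph{tiles}. Each tile lies in one block, and is a common subtree or a common word with at least three letters. The \emph{size} of the tiling counts one for each subtree tile and three for each word tile.

\begin{lemma}\label{l:tiling}
An agreement forest with $k+1\ge2$ blocks has a tiling of size at most $62k$.
\end{lemma}
\begin{proof}
Contract the embeddings of the blocks in $T$. This gives a tree with $k+1$ contracted vertices in which all other vertices have degree three. So the degrees of the contracted vertices sum to at most $2k$. The same holds in $T'$. Call an edge of $T|B$ \emph{subdivided} if it corresponds to a path with more than one edge in $T$ or $T'$. There are at most $4k$ such edges over all blocks.

A block with at least two leaves has $\mu\ge1$ subdivided edges. Let $S$ be the minimal subtree of $T|B$ containing them. At most $3\mu$ vertices of $S$ are ends of subdivided edges or have degree three in $S$. Each of these is a leaf of $T|B$ or carries at most two subtrees outside $S$, and we make these leaves and subtrees tiles. The other vertices of $S$ form fewer than $3\mu$ paths, each giving a common word. We make the word a tile if it has at least three letters, and otherwise make its letters tiles. This has size at most $15\mu$. With the singleton blocks, the total is at most $60k+k+1$. \qed
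\end{proof}

A \emph{pattern} consists of two trees $P,P'$ with distinct labels, an agreement forest for them, and some disjoint common words of three single leaves, each inside a block. These words are the \emph{chain variables}, and the other leaves are the \emph{subtree variables}. A \emph{substitution} $\sigma$ assigns a non-empty word to each chain variable and a rooted tree to each subtree variable. It produces trees $P[\sigma]$ and $P'[\sigma]$. It is \emph{proper} if all the assigned words have at least three letters. We often identify a variable with its value and its tile.

By Lemma~\ref{l:replace}, a pattern and a proper substitution give a tiling of $P[\sigma]$ and $P'[\sigma]$ with as many blocks as the pattern. Conversely, every tiling arises in this way. To get the pattern, keep one leaf of each subtree tile and one leaf from each of three letters of each word tile.

For non-isomorphic $T,T'$ we choose a \emph{canonical} tiling in three steps. First minimize the number of blocks. Then minimize the size, and fix the resulting pattern. Finally, among the proper substitutions for this pattern that produce $T$ and $T'$, choose one whose vector of variable weights is lexicographically largest.

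\section{Two technical results about canonical tilings}

The two results of this section say that a canonical tiling is rigid. Both are proved in Appendix~\ref{a:rigid}.

\begin{theorem}\label{t:ends}
In a canonical tiling, the rooted trees beyond a given end of a chain variable in $T$ and in $T'$ are not isomorphic.
\end{theorem}

The second result concerns three kinds of common words inside a tile, which we call \emph{parts}.
\begin{itemize}
\item A \emph{core} is a factor of a chain variable.
\item An \emph{outer arm} is a suffix of a chain variable or of its reverse.
\item An \emph{inner arm} lies in a subtree variable or in one letter of a chain variable. Its path starts inside that rooted tree and ends with the edge that cuts the rooted tree off. The subtree behind its first edge is its \emph{base}.
\end{itemize}
The last edge of an arm is its \emph{tip}.

A \emph{circuit} consists of disjoint non-empty parts $W_1,\dots,W_{2w}$ and paths $\Lambda_1,\dots,\Lambda_{2w}$, called \emph{links}. Here $w\ge1$ and indices are cyclic. The link $\Lambda_i$ lies in $T$ for odd $i$ and in $T'$ for even $i$. It runs through $W_i$, then a possibly empty word $J_i$, then $W_{i+1}$. If one of these two parts is an arm, its tip faces $J_i$. The \emph{leaves of a link} are those of the word it spells. We require two further conditions.
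\begin{enumerate}
\item[(C1)] Links in the same tree have no leaf in common.
\item[(C2)] A variable carries at most one $W_i$, except that it may carry outer arms at both ends. If it carries an outer arm, then at least three of its letters belong to no $W_i$.
\end{enumerate}
The circuit is \emph{periodic} if, for some $p$, every link spells a word with period $p$ and every $W_i$ has at least $p+3$ letters. It is \emph{aligned} if all the $W_i$ are arms and all links, read from their odd-indexed part, spell the same word.

\begin{theorem}\label{t:circuits}
A canonical tiling has no periodic circuit and no aligned circuit.
\end{theorem}

\section{Main result and an overview of the argument}

\begin{theorem}\label{t:main}
Let $T_0$ and $T'_0$ be binary trees with $n$ leaves and the same multiset of labels. Then $k=d_\TBR(T_0,T'_0)$ and a maximum agreement forest can be computed in time $k^{O(k^3)}n^{O(1)}$. The same holds for the rSPR distance between rooted binary trees.
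\end{theorem}

The proof is completed in Section~\ref{s:together}, and the rooted case is treated in Appendix~\ref{a:rooted}. We can test for $k=0$ and then try $k=1,2,\dots$, so assume that $k\ge1$ is known. Fix a canonical tiling of the input, with pattern trees $P,P'$ and substitution $\sigma_0$. Put
\[
m=62k,\qquad \Gamma=2m(201m)^{2m+1},\qquad M=1300m^2\Gamma .
\]
There are at most $m$ variables. To \emph{guess} means to branch over all possibilities. We describe the branch in which every guess is right. Wrong branches do no harm, because the output is verified.

The algorithm guesses the pattern. It maintains \emph{current} trees $T\cong P[\sigma]$ and $T'\cong P'[\sigma]$, where the unknown substitution $\sigma$ is obtained from $\sigma_0$ by recorded changes. Some changes create a \emph{marker}, which is a leaf with a new label that occurs once in each tree. Each variable is in one of four states. The state determines its \emph{potential}, and which parts we keep track of.
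\begin{itemize}
\item \emph{Fresh.} The value is unchanged, and the potential is its weight. There are no parts.
\item \emph{Periodic.} The value is a word with a factorization $x_0x_1x_2$, where $x_1$ is non-empty. The potential is the maximum of $|x_0|$, $|x_2|$ and the weight of the least period of $x_1$. The factorization is chosen to minimize this. The only part is the core $x_1$.
\item \emph{Half-marked.} The value is a word, and one letter contains a marker. The potential is the total weight of the other letters. The only part is the inner arm that starts at the marker.
\item \emph{Marked.} The potential is zero. A marked subtree variable contains a marker, and its part is the inner arm that starts there. In a marked chain variable one letter is a marker that has replaced at least three letters, and the parts are the outer arms on its two sides.
\end{itemize}
The \emph{scale} $g\ge 1$ is the least power of two that is at least every potential. Initially all variables are fresh and we guess $g$. We maintain three invariants.
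\begin{enumerate}
\item[(I1)] The current trees have at most $Mg$ leaves.
\item[(I2)] Every periodic variable has weight more than $g/2$.
\item[(I3)] Every deletion of periods from a core so far left a core of weight at least $101\Gamma g$. No such deletion was made in a variable that is now half-marked.
\end{enumerate}

While $g\ge1024$, the algorithm performs a \emph{stage} with three steps.
\begin{enumerate}
\item Some variable has potential more than $g/2$. By (I1) it occupies a fraction of the trees that depends only on $k$, and Reduction A moves it to a later state. We then guess the new scale $h\le g$.
\item For every part of weight more than $100\Gamma h$ we find an \emph{estimate} of its weight, with error at most $\delta=200m\Gamma h$. This is where Theorem~\ref{t:circuits} is used.
\item Reductions B and C use the estimates to shorten these parts, which restores (I1) for the new scale.
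\end{enumerate}

\section{Three new reduction rules}

Throughout a stage let $\lambda=g/1024$, where $g$ is the scale at its start. In each current tree we \emph{sample} all markers, and every $\lambda$-th leaf in the circular order of some plane drawing. A \emph{landmark} is a vertex that is the median of three sampled leaves or the neighbour of a marker. We resample whenever the trees change. By (I1), there are $O(M)$ sampled leaves and $O(M^3)$ landmarks.

The leaves beyond an edge form one arc of the circular order, and the leaves of a spelled word form at most two arcs. This gives the following.

\begin{observation}\label{o:sample}
Every pendant subtree of weight at least $\lambda$ contains a sampled leaf, and so does every spelled word of weight at least $2\lambda$. If three letters of a spelled word contain sampled leaves, then the middle one hangs at a landmark.
\end{observation}

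In particular, by (I2), a subtree without sampled leaves contains no marker and no periodic variable.

\subsection{Reduction A: A rule that marks a large variable}

\noindent{\bf Reduction A.} Let $x$ be a variable with potential more than $g/2$.
\begin{enumerate}
\item[(A1)] If $x$ is a fresh chain variable, declare it periodic and stop.
\item[(A2)] Suppose that $x$ is a fresh subtree variable, or is periodic and has a letter of weight at least $\lambda$. In that value or letter, replace a minimal pendant subtree of weight at least $\lambda$ by a marker.
\item[(A3)] Suppose that $x$ is half-marked, perhaps as a result of (A2), and that its other letters have total weight at least $4\lambda$. Replace three consecutive letters, including the one with the marker, by a new marker.
\item[(A4)] If $x$ is periodic and all its letters have weight less than $\lambda$, replace some three consecutive letters by a marker.
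\end{enumerate}

\begin{lemma}\label{l:A}
Reduction A can be carried out with $M^{O(1)}$ branches. It moves $x$ to a later state, leaves its potential at most $g$, and preserves (I2) and (I3).
\end{lemma}
\begin{proof}
Step (A1) does not change the trees or increase the potential, and $|x|>g/2$ gives (I2).

For (A2), the minimal pendant subtrees of weight at least $\lambda$ have weight less than $2\lambda$. They are pairwise disjoint, since the tree has more than $512\lambda$ leaves. So there are $O(M)$ of them, and we guess the right one in each tree. A chain variable that remains half-marked has potential less than $4\lambda$. It has never lost periods, since otherwise (I3) would make (A3) apply.

For (A3), let $z$ be the marker. We must find the vertices $v$ of $T$ and $v'$ of $T'$ at which its letter hangs from the path of $x$. One of the two words flanking this letter in $x$ has weight at least $2\lambda$. Guess sampled leaves $t$ of $T$ and $t'$ of $T'$ in that word. Let $E$ and $E'$ be the rooted trees on the opposite side of $v$ and $v'$.

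If $E$ contains a sampled leaf, then $v$ is a landmark and we guess it. The vertex $v'$ is then the same number of edges from $z$ on the path to $t'$. The case of $E'$ is symmetric. Otherwise $E=Y\cdot A$ and $E'=Y\cdot A'$, where $Y$ is the other flanking word and $A,A'$ consist of fresh variables. Theorem~\ref{t:ends} gives $A\not\cong A'$, so $E\not\cong E'$. Hence $v$ and $v'$ are the first vertices at which the words spelled from $z$ to $t$ and from $z$ to $t'$ differ. Once $v$ and $v'$ are known, there are $O(1)$ choices for the other two letters.

For (A4), every factor of $x$ of weight at least $9\lambda$ contains three disjoint factors of weight at least $2\lambda$, and hence has a letter at a landmark. In $T'$, guess a landmark in the shortest prefix of $x$ of weight at least $9\lambda$, and one in the shortest such suffix. Let $Z'$ be the word strictly between them. In $T$, do the same with the next such factors from either end, obtaining $Z$. Then $Z$ is a factor of $Z'$, and $x=y_0Zy_2$ with $|y_0|,|y_2|\le20\lambda$.

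The potential of $x$ exceeds $512\lambda$ and is minimal over all factorizations. So the least period of $Z$ has weight more than $512\lambda$. Two occurrences of $Z$ in $Z'$ would give $Z$ a period of weight at most $|Z'|-|Z|\le40\lambda$. Thus $Z$ occurs only once in $Z'$, and we can replace its first three letters in both trees. \qed
\end{proof}

\subsection{Reduction B: A rule that shortens an arm}

\noindent{\bf Reduction B.} Given an arm $W$ and an estimate of $|W|$, delete a prefix of $W$ so that the rest has weight at most $2\delta$.

\medskip\noindent
We apply this rule to all arms with an estimate before we apply Reduction C.

\begin{lemma}\label{l:B}
Reduction B can be carried out with $M^{O(1)}$ branches, and it changes no potential.
\end{lemma}
\begin{proof}
The first edge of $W$ is incident with the neighbour of its marker, and we guess it in each tree. Next we find a word $U$ that has $W$ as a prefix. Let $A$ and $A'$ be the rooted trees beyond the tip of $W$. If one of them contains a sampled leaf, guess that leaf and let $U$ be spelled by the path to it from the first edge.

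Otherwise $A$ and $A'$ are as they were in the input trees; for a half-marked variable this uses (I3). They are not isomorphic. For an outer arm this is Theorem~\ref{t:ends}, and for an inner arm an isomorphism would give $T_0\cong T'_0$. By Observation~\ref{o:words}, we can take $U$ to be the longest common prefix of the known rooted trees $W\cdot A$ and $W\cdot A'$.

Let $Z$ be the longest prefix of $U$ whose weight is at most the estimate minus $\delta$, or the empty word if that number is negative. Then $Z$ is a prefix of $W$. Guess whether $Z=W$, and if not, add the next letter of $U$ to $Z$. Now $|W|-|Z|\le2\delta$. In each tree, replace the rooted tree beyond the first edge by its remainder after $Z$. By Observation~\ref{o:words}(a), this has the same effect as deleting $Z$ from the arm. Potentials do not depend on the arms. \qed
\end{proof}

\subsection{Reduction C: A rule that shortens a core}

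\begin{observation}\label{o:core}
Let $W$ be the core of a periodic variable, with $|W|>100h$. In each tree $W$ has a sampled leaf within $0.11|W|$ of each end. Its path also contains two landmarks such that the word between them has the same least period as $W$.
\end{observation}
\begin{proof}
The letters of $W$ have weight at most $h$, and (I2) gives $|W|>g/2-2h$. Hence $|W|>g/3$. Split $W$ into ten factors with weights between $0.09|W|$ and $0.11|W|$. Each contains a sampled leaf, so the second and the ninth have letters at landmarks. The word between these has weight at least $2h$, and Observation~\ref{o:words}(c) applies. \qed
\end{proof}

\noindent{\bf Reduction C.} Given a core and an estimate of its weight, let $p$ be its least period and $\pi$ the weight of that period. Take the largest integer $j$ for which the estimate is at least $101\Gamma h+\delta+j\pi$. If $j\ge1$, delete $jp$ consecutive letters from the core.

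\begin{lemma}\label{l:C}
Reduction C can be carried out with $M^{O(1)}$ branches, and it changes no potential. Afterwards the core has weight at most $3\delta$. If letters were deleted, it has weight at least $101\Gamma h$.
\end{lemma}
\begin{proof}
The bounds follow from the choice of $j$ and $\pi\le h$. In each tree, guess the landmarks of Observation~\ref{o:core}. They give the period and an edge of the core. On each side of this edge, take the longest prefix of the rooted tree that continues the period. By Observation~\ref{o:words}(a), this writes the tree as two rooted trees joined by a path whose word has period $p$ and contains the core as a factor. Deleting $jp$ consecutive letters from this word has the same effect wherever it is done. So we can do it without knowing where the core ends.

Suppose that the shortened variable had a factorization with smaller potential. Its core would overlap the shortened core in weight at least $2h$, and so would have least period $p$. Reinserting the deleted periods inside the overlap would give a better factorization of the old variable, a contradiction. \qed
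\end{proof}

\section{A win-win argument}

We now obtain the estimates. The weights of the large parts satisfy a system of approximate linear equations. Either this system is acyclic, and we can solve it, or it contains a cycle, and the cycle gives a circuit of the kind that Theorem~\ref{t:circuits} forbids.

Consider the moment after Reduction A. There are at most $2m$ parts, and each variable has at most $2h$ leaves outside its parts. Put $\gamma_0=2mh$ and $\gamma_{j+1}=201m\gamma_j$. For some $j\le2m$, no part has its weight in $(100\gamma_j,100\gamma_{j+1}]$. Let $\gamma=\gamma_{j+1}\le\Gamma h$, and call a part \emph{long} if its weight exceeds $100\gamma$. At most $\gamma_0+200m\gamma_j\le\gamma$ leaves lie outside the long parts. By (I3), a periodic variable that has lost periods has a long core.

Remove from a current tree the letters of the long parts and the interior vertices of their paths, keeping the end edges. The pieces that remain are \emph{gaps}; a gap may be a single edge. A \emph{joint} is a gap that contains no marker and touches exactly two long parts. It spells a word of weight at most $\gamma$. An arm can touch a joint only at its tip.

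A joint is \emph{open} if the following holds for each core among its two parts. As we continue from the core through the joint into the other part, the least period of the core persists through all letters that start less than $10\gamma$ after the core ends. A joint between two arms is therefore always open. A \emph{segment} is a maximal sequence of long parts connected by open joints. It is a path, and arms occur only at its two ends.

For a long arm $W$ and sampled leaves $t$ of $T$ and $t'$ of $T'$, consider the words spelled from the first edge of $W$ to $t$ and to $t'$. We call the weight of their longest common prefix a \emph{match length}. The arm is \emph{settled} if one of its match lengths lies in $[|W|,|W|+10\gamma]$.

Let $\mathcal L$ be the list of the following numbers, taken over both trees.
\begin{enumerate}
\item Zero, and the weights on the two sides of each edge incident with a landmark.
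\item For each path from a landmark through a second landmark to a sampled leaf, the weights on the two sides of the edge at which the least period of the word between the landmarks first fails.
\item All match lengths, for all possible first edges at markers.
\end{enumerate}
This list has $M^{O(1)}$ entries and can be computed from the current trees.

\subsection{The ends of a segment}

\begin{lemma}\label{l:segment}
The number $s$ of leaves beyond an end of a segment is within $11\gamma$ of an entry of $\mathcal L$.
\end{lemma}
\begin{proof}
If the end is the first edge of an arm, then $s\in\mathcal L$. Otherwise let $K$ be the gap at this end. If $K$ has no marker and touches no other long part, then $s\le\gamma$.

Suppose that $K$ is a joint. It is not open, so the period of an adjacent core fails within $11\gamma$ of our end. Take the two landmarks of that core from Observation~\ref{o:core}. Take also a sampled leaf at the far end of the part on the other side of $K$; for an arm this is its marker. These three vertices put the weights at the failing edge in $\mathcal L$.

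In the remaining case, $K$ contains a marker or touches at least three long parts. Walk into $K$ as long as only one onward direction leads to a marker or to a long part, and stop early if we meet the neighbour of a marker. We pass only leaves of $K$, so at most $\gamma$ leaves. If we do not stop early, then all three directions at the final vertex contain a marker or a long core, and hence a sampled leaf. In either case we stop at a landmark. \qed
\end{proof}

\subsection{Cycles of segments}

Let $H$ be the bipartite multigraph whose vertices are the segments of $T$ and the segments of $T'$. Each long part that is not a settled arm gives an edge, joining the two segments that contain it.

\begin{lemma}\label{l:forest}
The graph $H$ is a forest.
\end{lemma}
\begin{proof}
Suppose that $W_1,\dots,W_{2w}$ are the edges of a cycle, where $W_i$ and $W_{i+1}$ share a segment of $T$ for odd $i$ and of $T'$ for even $i$. Let the \emph{row} $R_i$ be the portion of this segment from $W_i$ to $W_{i+1}$, both included. Each arm in the cycle has its tip at a joint in both trees, and is not settled. Comparing the paths to sampled leaves at the far ends of the next long parts shows that
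\begin{itemize}
\item[$(*)$] the two rows through an arm agree on the arm, and on all letters that start less than $10\gamma$ after its tip.
\end{itemize}
We first shorten the arms so that the rows become the links of a periodic or aligned circuit. The \emph{window of radius $t$} at a tip consists of the letters of the row that come closer than $t$ to it.

\medskip\noindent{\bf Case 1.} Some row contains a core.

Since the joints are open, Observation~\ref{o:words}(c) shows that all cores in such a row have the same least period. This period holds throughout the row outside its arms, and on the window of radius $9\gamma$ at the tip of each of its arms.

Start at such a row, with least period $p$, and go round the cycle. If we enter the next row through a core, that row also has least period $p$. If we enter through an arm, the periodic window at its tip carries over by $(*)$. If the new row contains a core, Observation~\ref{o:words}(c) shows that its least period is $p$, and we again have radius $9\gamma$. Otherwise the row consists of two arms and a joint $J$, and at the next tip we lose at most $|J|$ from the radius. The joints of both trees have total weight at most $2\gamma$, so the radius never falls below $7\gamma$.

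Shorten each arm to its shortest suffix of weight at least $4\gamma$. This suffix has weight less than $5\gamma$. Every shortened row now has period $p$, and every part has at least $4p\ge p+3$ letters.

\medskip\noindent{\bf Case 2.} Every row $R_i$ consists of two arms and a joint $J_i$.

Lay the rows on the real line, with each letter as an interval whose length is its weight. Odd-indexed arms point right and even-indexed arms point left. Put the tip of $W_1$ in $R_1$ at $0$, and place each next row so that the two copies of the shared arm coincide. After one turn we get a copy of $R_1$ translated by
\[
\Delta=|J_1|-|J_2|+\dots-|J_{2w}|.
\]
All tips lie in $[-\gamma,\gamma]$. By $(*)$, all these rows have the same letters, in the same positions, meeting the interval $(-9\gamma,9\gamma)$.

If $\Delta\ne0$, then these letters form a word with a period of weight $|\Delta|\le\gamma$, and we shorten the arms as in Case 1. If $\Delta=0$, we keep only the letters that meet $(-2\gamma,2\gamma)$. Each arm retains a non-empty suffix, and all shortened rows spell the same word.

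\medskip
It remains to pass from $\sigma$ back to $\sigma_0$. The rows contain no markers. A joint contains no short arm, since a short arm shares a gap with its marker. By (I3), the leaves of joints are therefore as in the input. A core differs from its original only by whole periods, and restoring them keeps a row of Case 1 periodic.

A shortened inner arm is an inner arm of $\sigma_0$, because we have changed it only at the marker end. The letters of a shortened outer arm all come within $5\gamma$ of the end of its variable. A deletion of periods leaves unchanged the suffix that starts with the remaining core, and likewise the prefix that ends with it. By (I3) these have weight more than $5\gamma$. So a shortened outer arm is an outer arm of $\sigma_0$.

Condition (C1) holds because distinct segments of a tree share no leaves. Condition (C2) holds because the marker between two outer arms stands for at least three letters. We have found a periodic or aligned circuit in the canonical tiling, contradicting Theorem~\ref{t:circuits}. \qed
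\end{proof}

\begin{theorem}\label{t:estimates}
With $m^{O(m^2)}$ branches we can estimate the weights of all long parts with error at most $\delta$.
\end{theorem}
\begin{proof}
Guess the long parts, the segments containing them, and the settled arms. For each settled arm guess an entry of $\mathcal L$ within $10\gamma$ of its weight. For each end of each segment guess an entry as in Lemma~\ref{l:segment}. These are $O(m)$ entries, so there are $M^{O(m)}=m^{O(m^2)}$ branches.

The weight of a segment is the number of leaves of the tree minus the numbers beyond its two ends. Its joints have weight at most $\gamma$, and it contains at most two settled arms. So at each vertex of $H$ we know the total weight of the incident edges with error at most $43\gamma$.

Let $W$ be an edge of $H$. By Lemma~\ref{l:forest}, its ends lie in different components of $H-W$. Add up the totals over one of these components, with sign $+$ for segments of $T$ and $-$ for segments of $T'$. Every edge except $W$ cancels. There are at most $4m$ segments, so we obtain $\pm|W|$ with error at most $172m\gamma\le\delta$. \qed
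\end{proof}

\section{Putting it all together and bounding the running time}\label{s:together}

\noindent\emph{Proof of Theorem~\ref{t:main} for TBR.}
The invariants hold initially, because $n\le mg$. Consider a stage. Parts that are not long have weight at most $100\Gamma h\le3\delta$. By Theorem~\ref{t:estimates} and Lemmas~\ref{l:B} and~\ref{l:C}, the long parts can be shortened to weight at most $3\delta$. The trees then have at most $2mh+6m\delta\le Mh$ leaves, which is (I1) for the new scale. Invariants (I2) and (I3) follow from Lemmas~\ref{l:A} and~\ref{l:C} and $h\le g$. Each stage advances a variable, so there are at most $3m$ stages.

When $g<1024$, the trees have fewer than $1024M$ leaves. The value of a variable is determined by at most two directed edges of $T$, so we can guess $\sigma$ with $M^{O(m)}$ branches. We then undo the recorded changes in reverse order, guessing for each the variable and the orientation. Markers are replaced by what they stood for, and deleted prefixes of arms are put back next to their markers. To undo Reduction C, we insert $j$ copies of the $p$ letters that follow the middle of the word, measured by weight. These letters lie in the core, by Lemma~\ref{l:C}. The right branch recovers $\sigma_0$.

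Finally, we check that the pattern has at most $k+1$ blocks, that the substitution is proper, and that it produces trees isomorphic to $T_0$ and $T'_0$. By Lemma~\ref{l:replace}, every branch that passes this check yields an agreement forest with at most $k+1$ blocks.

There are $m^{O(m)}$ patterns. A stage has $m^{O(m^2)}\log n$ branches, where the logarithm accounts for guessing $h$, and we abandon a branch if (I1) fails. Each branch takes time polynomial in $n$ and $m$. Since $(\log n)^{3m+1}\le m^{O(m)}n$, the total time is $k^{O(k^3)}n^{O(1)}$. \qed

\medskip
We end this section by showing that the problem contains MCSP. That problem asks whether two strings can be cut into at most $b$ substrings each, so that the two multisets of substrings are equal.

\begin{proposition}
MCSP with parameter $b$ reduces in polynomial time to deciding whether two multi-labelled caterpillars have TBR distance at most $b-1$.
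\end{proposition}
\begin{proof}
We may assume that the strings have the same multiset of symbols and length at least $b$. Replace each symbol $c$ by the labels $(c,1),\dots,(c,6b)$, grouped into $2b$ consecutive triples. Form the caterpillars whose leaves appear in the resulting orders. A common partition with $b$ substrings gives an agreement forest with $b$ blocks.

Conversely, an agreement forest with at most $b$ blocks arises by deleting at most $b-1$ edges from each tree. For some $j$, no deleted edge lies in the embedding of the $j$-th triple of any symbol occurrence. Restrict the forest to these triples. By convexity, each block is a run of consecutive whole triples in both trees. A block with one triple spells the same symbol in both. For a longer block, the isomorphism matches the leaves outside the two cherries in order or in reverse order. Their positions within triples start with 3 and end with 1, which excludes reversal. These leaves meet every triple, so the two substrings are equal. \qed
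\end{proof}

\section{Conclusion and future work}

We have shown that the TBR and rSPR distances stay fixed-parameter tractable when labels repeat arbitrarily. The result is a classification, and the dependence on $k$ is far too large for practical use. It does not change the known kernel bounds for distinct labels.

Every fixed-parameter tractable problem has a kernel, but the one implied by Theorem~\ref{t:main} is not polynomial. The main question we leave open is whether a polynomial kernel exists. It would also be interesting to treat the unrooted SPR distance and the hybridization number. For these measures the order of the moves matters, and our cancellation argument does not preserve it.

\appendix

\section{Proofs of Theorems~\ref{t:ends} and~\ref{t:circuits}}\label{a:rigid}

\subsection{A cancellation lemma}

Let $F=O\sqcup C$ and $F'=O'\sqcup C'$ be forests, where $C$ has $w$ trees, and let $\tau:C'\to C$ be an isomorphism. Let $(\varphi,\B)$ be an agreement forest for $F$ and $F'$ with $b$ blocks. The map $\psi=\tau\varphi$ is a bijection from $D=\varphi^{-1}L(C')$ to $L(C)$. Its orbits are cycles, and paths that start in $L(O)$ and end outside $D$.

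The \emph{transfer graph} has a vertex for each tree of $C$ and one \emph{outside} vertex, which represents both $O$ and $O'$. Each block $B$ gives an edge from the vertex containing $B$ to the vertex containing $\psi B$, or to the outside vertex if $\varphi B\subseteq L(O')$.

Following the paths of $\psi$ is the standard way to cancel in a bijection, as in the involution principle of Garsia and Milne \cite{GM}. What we need to show is that it yields an agreement forest, and one with few blocks.

\begin{lemma}\label{l:cancel}
Suppose that the transfer graph is connected, and that $\psi$ has $r$ cycles no two of which meet the same set of blocks. Then $O$ and $O'$ have an agreement forest with at most $b-w-r$ blocks. It retains every block $B\subseteq L(O)$ with $\varphi B\subseteq L(O')$, together with $\varphi$ on that block.
\end{lemma}
\begin{proof}
The \emph{itinerary} of a leaf $x$ is the sequence of blocks containing $x,\psi x,\psi^2x,\dots$, for as long as these are defined. Let $\B_j$ partition $L(F)$ by the first $j+1$ entries of the itinerary, so that $\B_0=\B$. On a block $B\subseteq D$, the partition $\B_{j+1}$ is the pullback of $\B_j$ under the isomorphism $F|B\to F|\psi B$. Other blocks are never split. By induction every $\B_j$ is convex. The sequence stabilizes at the partition $\B^*$ by full itineraries.

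\smallskip\emph{The new forest.} Map each leaf of $O$ to the $\varphi$-image of the last point on its path. This is a label-preserving bijection $L(O)\to L(O')$. As blocks take the classes of $\B^*$ in $L(O)$. Such a class stays inside one block at each step, so it is mapped isomorphically.

Suppose that the images $\varphi\psi^iZ$ and $\varphi\psi^jY$ of two classes have intersecting embeddings, where $i\le j$. Then they lie in the image of one block, so $\psi^iZ$ and $\psi^jY$ have intersecting embeddings too. The partition of $L(C)$ into the sets $\psi B$ is convex, so we can step back in the same way $i$ more times. Thus the embeddings of $Z$ and $\psi^{j-i}Y$ intersect. As $Z$ lies in $O$, this forces $j=i$, and then $Z=Y$. So we have an agreement forest, and it retains the stated blocks. Let $b^*$ be its number of blocks.

\smallskip\emph{Counting.} We use the following fact. If a real function on the leaves of a forest sums to zero on every class of two convex partitions, then it sums to zero on every intersection of classes. Indeed, a convex partition is obtained by deleting a set of edges. A function sums to zero on its classes exactly when it sums to zero on each tree and on both sides of each deleted edge. Deleting both edge sets gives the intersections.

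Let $V$ be the space of real functions on $L(F)$ that are constant on the orbits of $\psi$. For a set $Z$ of leaves, define the linear form $\ell_Z(f)=\sum_{x\in Z}f(x)$ on $V$. Suppose that $\ell_B(f)=0$ for all $B\in\B$. Then $f$ also sums to zero on each set $\psi B$. If $f$ sums to zero on the classes of $\B_j$, the fact shows that it does so on their intersections with the sets $\psi B$. Pulling back, it does so on the classes of $\B_{j+1}$. Hence the forms $\ell_Z$ with $Z\in\B^*$ lie in the span of the forms $\ell_B$.

Take the $b^*$ classes in $L(O)$, and one class meeting each of the $r$ cycles. No orbit meets two of these classes. This is because a path meets $L(O)$ only once, and every orbit through the class chosen for a cycle is itself a cycle that meets the same set of blocks. So these $b^*+r$ forms are linearly independent.

On the other hand, each tree $C_i$ of $C$ gives the relation
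\[
\sum_{B\subseteq L(C_i)}\ell_B\;=\sum_{\psi B\subseteq L(C_i)}\ell_B .
\]
The coefficient vectors are the rows of the signed incidence matrix of the transfer graph, with the outside row omitted. They are independent because the graph is connected. So the forms $\ell_B$ span a space of dimension at most $b-w$, and $b^*+r\le b-w$. \qed
\end{proof}

Below, $b$ is the number of blocks of the canonical tiling. We will cut edges inside tiles. By Lemma~\ref{l:replace}, cutting corresponding edges of a tile in $T$ and $T'$ splits its block in the same way in both trees. The result is an agreement forest, with one more block, for the restrictions to the resulting components.

\subsection{Proof of Theorem~\ref{t:ends}}

Suppose that the rooted trees $A$ and $A'$ beyond an end of the chain variable $x$ are isomorphic. Let $T^-$ and $T'^-$ be obtained by deleting their leaves. In these trees $x$ is a common subtree, and replacing it by $x\cdot A$ gives back $T$ and $T'$.

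If $\varphi$ maps $L(A)$ onto $L(A')$, restrict the tiling to $T^-$ and $T'^-$ and make this replacement by Lemma~\ref{l:replace}. We get a tiling of smaller size with no more blocks, a contradiction.

Otherwise, lengthen $x$ at this end by a leaf $z$ with a new label. (Lengthening a chain to make room for an argument is a device from \cite{KLM}.) Cut the edge between $z$ and the rest of $x$ in both trees, giving $b+1$ blocks. Apply Lemma~\ref{l:cancel} with $C$ the restriction to $L(A)\cup\{z\}$ and $C'$ the restriction to $L(A')\cup\{z\}$. The transfer graph is connected, and $z$ is a fixed point of $\psi$. So $T^-$ and $T'^-$ have an agreement forest with at most $b-1$ blocks, one of which contains $x$. The replacement gives such a forest for $T$ and $T'$, again a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:circuits}}

Consider a circuit. For each variable $x$, let $v_x$ be the number of odd-indexed parts it carries minus the number of even-indexed parts. The vector $v$ is non-zero. Otherwise, by (C2), every part would be an outer arm whose variable carries a second part at its other end. We could then walk in $T$ along a link, through a variable, along the next link, and so on forever without backtracking. This is impossible in a finite tree.

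\medskip\noindent{\bf Periodic circuits.} Let $\pi$ be the weight of the period $p$, which is the same in all links. Repeat $p$ consecutive letters in every odd-indexed part, and delete $p$ consecutive letters from every even-indexed part. Each link gains one period and loses one, so it spells the same word as before. By (C1), the trees are unchanged. The new substitution is proper, and the weight vector changes by $\pi v$. Exchanging odd and even changes it by $-\pi v$. One of the two changes is a lexicographic increase, a contradiction.

\medskip\noindent{\bf Aligned circuits.} Let $G$ be the word spelled by all links. A tile that meets $J_i$ without being contained in it must use one of the two tips bounding $J_i$. Distinct tiles have disjoint embeddings, so it is the tile of that arm. It is therefore a word, one of whose letters carries the arm as an inner arm, and all its other letters lie in $J_i$.

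The \emph{stump} of an inner arm is its base. The stump of an outer arm is what remains of its variable when the arms of the circuit are removed, and it has at least three letters. By the previous paragraph and (C1), stumps lie outside all links.

Let $T^-$ and $T'^-$ be obtained by deleting the leaves of all links. Extending the stump of each odd-indexed arm by $G$ gives back $T$ and $T'$. By Lemma~\ref{l:replace}, this turns any agreement forest for $T^-$ and $T'^-$ that keeps each stump as a common word or subtree inside a block into one for $T$ and $T'$, with equally many blocks. There are two cases.

\smallskip\emph{First suppose that $\varphi$ maps the leaves of the links in $T$ onto the leaves of the links in $T'$.} Restrict the tiling to $T^-$ and $T'^-$, and extend the stumps. Tiles inside the words $J_i$ disappear, and a word tile carrying an inner arm becomes a subtree tile. If some $J_i$ is non-empty, the size falls and the number of blocks does not rise, a contradiction.

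So all $J_i$ are empty. Then all odd-indexed arms spell one word and all even-indexed arms spell another. Giving all of $G$ to the odd-indexed arms changes the weight vector by $|W_2|v$. Giving it all to the even-indexed arms changes the vector by $-|W_1|v$. Both substitutions are proper and produce $T$ and $T'$, a contradiction.

\smallskip\emph{Now suppose that it does not.} Cut the first edge of every $W_i$ in both trees, giving $b+2w$ blocks. Let $C$ and $C'$ consist of the restrictions to the links. For odd $i$, let $\tau$ map $\Lambda_{i-1}$ to $\Lambda_i$ letter by letter, reading both from $W_i$. The blocks of the even-indexed arms connect the $w$ trees of $C$ cyclically in the transfer graph. By assumption, some block connects them to the outside vertex.

For odd $i$, the map $\psi$ permutes the leaves of the first letter of $G$ in $\Lambda_i$. This gives a cycle that meets only the block of $W_i$, and these $w$ blocks are distinct. The map $\psi$ also permutes the leaves of the last letters of the links, moving them round all $w$ trees. If $w\ge2$, this gives a further cycle, which meets more than one block. So we can apply Lemma~\ref{l:cancel} with $r=w+1$ if $w\ge2$, and with $r=1$ if $w=1$. We obtain an agreement forest for $T^-$ and $T'^-$ that retains the blocks of the stumps. It has at most $b+2w-w-r$ blocks.

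For $w\ge2$ this is $b-1$. For $w=1$ it is $b$, but then the two stumps are joined by an edge in both $T^-$ and $T'^-$. Their blocks lie on opposite sides of this edge and are attached to it in the same way in both trees, so we can merge them. In both cases, extending the stumps gives an agreement forest for $T$ and $T'$ with at most $b-1$ blocks. This is the final contradiction. \qed

\section{The rooted case}\label{a:rooted}

Attach a leaf $\rho$ with a new label to the root of each input tree. Call an agreement forest \emph{rooted} if $\varphi$ extends to an isomorphism $T|(B\cup\{\rho\})\to T'|(\varphi B\cup\{\rho\})$ for every block $B$. By the theorem of Bordewich and Semple \cite{BS}, applied to each bijection, the rSPR distance is the least number of blocks in a rooted agreement forest, minus one.

We repeat the proof using only rooted agreement forests, and only tilings in which $\{\rho\}$ is a tile. The algorithm treats $\rho$ as a marker from the start, so its variable is marked and has an empty arm. The following points need checking.

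\begin{enumerate}
\item In Lemma~\ref{l:replace}, the four-leaf argument also applies to $\rho$. So $\rho$ lies beyond the same end of a word tile in both trees, and replacements keep the forest rooted. In particular, each arm points towards $\rho$ in both trees or away from $\rho$ in both.
\item In Lemma~\ref{l:tiling}, if $\rho$ is not a singleton block, we also count its edge as subdivided. This makes $\{\rho\}$ a tile. The size is at most $15(4k+1)+k+1\le77k$, and we take $m=77k$.
\item Lemma~\ref{l:cancel} holds for forests of rooted trees and rooted isomorphisms. Its proof only restricts and composes the isomorphisms, and the counting does not involve the roots. When we cut edges, each component is rooted at its point nearest to $\rho$.
\item Theorem~\ref{t:ends} is used only when $A$ and $A'$ contain no sampled leaf, and hence do not contain $\rho$. In that case $\tau$ preserves roots, and the new tile does not contain $\rho$.
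\item Theorem~\ref{t:circuits} is used only for links that contain no marker, and hence do not contain $\rho$. Such a link runs entirely towards $\rho$ or entirely away from it. By the first point, all links of an aligned circuit run in the same direction when read from their odd-indexed arms. So $\tau$ preserves roots. In the merge for $w=1$, the same stump is nearer to $\rho$ in both trees, so the merged block satisfies the rooted condition.
\end{enumerate}
The reductions and the estimates depend on the agreement forest only through Theorems~\ref{t:ends} and~\ref{t:circuits}, so they are unchanged. In the final check we also verify that the pattern is rooted and that $\{\rho\}$ is a tile. This completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
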